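\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}

\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\CS{C_{\mathrm{Sh}}}

\title{A Polynomial-Time Approach to the Markov Capacity of Finite-State Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle\thispagestyle{empty}

\begin{abstract}
We give a deterministic algorithm that, for a finite-state channel with a Markovian input of fixed order, finds an input whose mutual information rate is within $2^{-k}$ of the global maximum, in time polynomial in $k$. No concavity or positivity is assumed. Earlier ascent algorithms need concavity to reach the global maximum, and in general their guaranteed running time is exponential in $k$. We also show that the order has to be fixed: there is an input-constrained memoryless channel whose Shannon capacity cannot be computed to $k$ digits in deterministic time $2^{o(k)}$, and is therefore achieved by no hidden Markov input.
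\end{abstract}

\section{Introduction} \label{introduction}

Finite-state channels model inter-symbol interference, burst noise and constrained recording. The capacity of a memoryless channel can be computed by the Blahut-Arimoto algorithm~\cite{ar72, bl72}, but once the channel or the input constraint has memory, the capacity is a limit of optimization problems of growing size. For an indecomposable channel, Gallager's bounds~\cite{ga68} locate this limit within $O(1/n)$ at a cost exponential in $n$, and sharper bounds are known for particular channels (see, e.g.,~\cite{hu21}). A standard alternative is to maximize the mutual information rate $I(X;Y)$ over Markov inputs of a fixed order. The maximum is called the {\em Markov capacity}, and under mild conditions it tends to the Shannon capacity as the order grows~\cite{cs08}.

Three algorithms for the Markov capacity are closest to this work. The generalized Blahut-Arimoto algorithm of Vontobel {\em et al.}~\cite{vo08} converges if both $I(X;Y)$ and $H(X|Y)$ are concave in the parameters of the input. Han~\cite{han15} proposed a stochastic approximation algorithm that needs only the concavity of $I(X;Y)$. It converges almost surely, with an error bounded by a negative power of the running time, and without concavity it is only shown to approach a stationary point. Wu, Han, Anantharam and Marcus~\cite{wu22} gave a deterministic algorithm for channels with positive transition probabilities. If $I(X;Y)$ is strongly concave with an interior maximum, it achieves polynomial accuracy in polynomial time, and it achieves exponential accuracy in polynomial time for some special families of channels. Without concavity their guarantee is again local. Concavity is known to fail for some channels~\cite{lh13}.

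To obtain exponential accuracy in polynomial time for every channel, one has to answer two questions:
\begin{itemize}
\item[(I)] Can $k$ digits of the entropy rate of an arbitrary hidden Markov process be computed in time polynomial in $k$?
\item[(II)] Is the entropy rate regular enough in the parameters for polynomially many evaluations to determine $k$ digits of a global maximum?
\end{itemize}

\textbf{Related work on (I).} Birch~\cite{bi62} bounded the entropy rate from both sides by conditional entropies, and proved that the bounds converge exponentially under a positivity assumption. Travers~\cite{tr14} weakened positivity to a path-mergeability condition. Even when the convergence is exponential, the $n$-th bound is a sum of exponentially many terms, so evaluating it directly gives only polynomial accuracy in polynomial time. Faster methods exist for processes with an unambiguous symbol~\cite{mu14} and for the related Lyapunov exponents of positive matrices~\cite{po10}. We show that Birch's {\em lower} bound converges exponentially for every irreducible hidden Markov model, and that it can be evaluated in polynomial time. The first proof is guided by the theory of transition classes of factor codes~\cite{aq13, ahj15}, although it is self-contained. The second uses Carath\'eodory's theorem to thin out a weighted set of points while keeping its local moments, an idea used for cubature by Litterer and Lyons~\cite{ll12}.

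\textbf{Related work on (II).} Han and Marcus~\cite{hm06} proved that the entropy rate is analytic under positivity assumptions, and the analysis in~\cite{han15} relies on this. They also showed that analyticity can fail. We use only the fact that the $n$-th Birch bound is analytic in a complex neighborhood of width of order $1/n$. This suffices to replace $I(X;Y)$ by a piecewise polynomial of small degree with few pieces, a familiar device in the complexity theory of real functions~\cite{ko91}. Each piece can then be maximized globally by a decision procedure for polynomial inequalities~\cite{re92}.

Our main result, Theorem~\ref{main}, solves the optimization problem of~\cite{han15, wu22} to within $2^{-k}$ in time polynomial in $k$, for every finite-state channel. In that problem the allowed input transitions have probability at least a given {\em margin} $\eps$. Theorem~\ref{no-margin} removes the margin, at the price of a guarantee that holds for all sufficiently large $k$. These are complexity results: the degree of the polynomial grows quickly with the alphabet sizes and the Markov order, and we do not claim that the algorithm is faster than gradient methods in practice.

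The corresponding statement for the Shannon capacity is false. For unrestricted finite-state channels, the capacity is known to be uncomputable as a function of the channel~\cite{ep18, bsp20}. Those results do not cover a memoryless channel with a mixing finite-type constraint, whose capacity is always computable. Theorem~\ref{hard} gives one such channel for which $k$ digits require time exponential in $k$, with no unproved hypothesis from complexity theory. It follows that no hidden Markov input achieves its capacity. By comparison, Marcus, Petersen and Williams~\cite{mpw84} found a deterministic channel whose capacity is achieved by no Markov input, and showed that a hidden Markov input always suffices for deterministic channels; see also~\cite{hmw22}.

The paper proceeds as follows. Section~\ref{channel-model} fixes the model and Section~\ref{the-algorithm} states the algorithm. Sections~\ref{evaluator} and~\ref{estimations} answer (I) and (II), respectively. The accuracy and the running time are established in Section~\ref{with-margin} with a margin, and in Section~\ref{without-margin} without one. Section~\ref{special} treats the Shannon capacity.

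\section{Channel Model} \label{channel-model}

Let $\mathcal{X}, \mathcal{Y}, \mathcal{S}$ be finite input, output and state alphabets, and let $d=|\mathcal{X}||\mathcal{S}|$. A {\em constraint} is a set $F \subset \mathcal{X}^2$ of forbidden pairs that leaves each letter at least one allowed successor. It is {\em mixing} if the $0$-$1$ matrix of allowed pairs is primitive. Let $\Theta_F$ be the set of stochastic matrices $\theta$ over $\mathcal{X}$ that vanish on $F$, and for $\eps>0$ let
$$
\Theta_{F,\eps}=\{\theta \in \Theta_F: \theta_{xx'} \geq \eps \mbox{ for all } (x,x') \notin F\}.
$$
We consider only rational $\eps$ for which this set is nonempty. The input, output and state processes $X, Y, S$ satisfy the following conditions.
\begin{enumerate}[label=(\thesection.\alph*)]
\item The channel is given by transition probabilities $W(y,s'|x,s)$, which are rational and may be zero. The least positive one is denoted by $\omega$.
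\item For some $\theta \in \Theta_F$, given the entire past and $(X_{n-1},S_{n-1})=(x,s)$, the probability that $(X_n,S_n,Y_n)=(x',s',y)$ is $\theta_{xx'} W(y,s'|x',s)$.
\item The Markov chain $V_n \triangleq (X_n,S_n)$ is stationary.
\end{enumerate}
This includes the models of~\cite{han15, wu22}; rationality only serves to give the channel a finite description (see Remark~\ref{irrational}).

Logarithms are natural unless a base is shown, and $H(Z)$ is the entropy rate of a stationary process $Z$. If $V_0$ has the stationary law $\pi$, write
$$
I(\theta,\pi)=\lim_{n \to \infty} \frac{I(X_1^n;Y_1^n)}{n}=H(X)+H(Y)-H(X,Y).
$$
Each closed communicating class $K$ of $V$ carries one stationary law $\pi_K$, and we put $f_K(\theta)=I(\theta,\pi_K)$. Conditioning on the class of $V_0$ changes $I(X_1^n;Y_1^n)$ by at most $\log d$, so $I(\theta,\pi)$ is an average of the numbers $f_K(\theta)$. Hence
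$$
f(\theta) \triangleq \max_{\pi} I(\theta,\pi)=\max_K f_K(\theta).
$$
If $\theta$ is irreducible and the channel is indecomposable, as in~\cite{han15, wu22}, there is only one closed class and $f(\theta)$ is the usual mutual information rate. Define
$$
C_{F,\eps}=\sup_{\theta \in \Theta_{F,\eps}} f(\theta), \qquad C_F=\sup_{\theta \in \Theta_F} f(\theta).
$$
The quantity studied in~\cite{han15, wu22} is $C_{F,\eps}$.

Time is counted in bit operations, and $b$ bounds the bit lengths of $\eps$ and of the entries of $W$. The alphabets are fixed: the degree and the coefficients of a ``polynomial'' bound may depend on their sizes.

\begin{rem} \label{reblocking}
First-order inputs are no restriction. Suppose that $X_n=\phi(U_n)$ for a Markov chain $U$ on a finite set, and regard $U$ as the input of the channel $W(y,s'|\phi(u),s)$. Since $I(U_1^n;Y_1^n|X_1^n,S_0)=0$, the rates $I(U;Y)$ and $I(X;Y)$ are equal. Our results thus apply to Markov inputs of any fixed order $m$, with $U_n=X_{n-m+1}^n$, and to hidden Markov inputs on any fixed graph.
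\end{rem}

\section{The Algorithm} \label{the-algorithm}

In each row of $\theta$, express one allowed entry as one minus the sum of the others. This identifies $\Theta_{F,\eps}$ with a polytope in $[0,1]^D$, where $D=|\mathcal{X}|^2-|F|-|\mathcal{X}|$. All matrices in $\Theta_{F,\eps}$ have the same zero pattern, so they give the same closed classes. For such a class $K$, let $V_0$ have law $\pi_K$ and define
$$
h_n(Z) \triangleq H(Z_{n+1}|Z_1^n,V_0), \qquad f_{K,n}(\theta) \triangleq h_n(X)+h_n(Y)-h_n(X,Y).
$$

Given a positive integer $k$, set
\begin{equation} \label{parameters-1}
\gamma=2^{-k-3}, \quad \delta=\eps \omega, \quad \ell=2^{d^2}, \quad n=(d+\ell)(k+d+3) \lceil \delta^{-d-2\ell} \rceil,
\end{equation}
and
\begin{equation} \label{parameters-2}
B=16(n+1)|\mathcal{X}||\mathcal{Y}|, \quad R=\frac{\eps}{4d(n+1)}, \quad \rho=\frac{1}{\lceil 2^{D+1}/R \rceil}, \quad r=\lceil \log_2 (B/\gamma) \rceil.
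\end{equation}

\begin{alg} \label{algo}
Divide $[0,1]^D$ into closed cubes of side $\rho$. For each closed class $K$ and each cube $Q$ that meets $\Theta_{F,\eps}$, do the following.
\begin{enumerate}[label=\textbf{Step \arabic*.}, leftmargin=*]
\item Evaluate $f_{K,n}$, within $2^{-rD}\gamma$, on the equally spaced grid of $(r+1)^D$ points in $Q$.
\item Form the polynomial $P_{K,Q}$, of degree at most $r$ in each variable, that interpolates the computed values.
\item Find a rational point $\theta_{K,Q} \in Q \cap \Theta_{F,\eps}$ at which $P_{K,Q}$ is within $2\gamma$ of its maximum over $Q \cap \Theta_{F,\eps}$.
\end{enumerate}
Return the largest of the numbers $P_{K,Q}(\theta_{K,Q})$, denoted by $\hat{C}_k$, and the corresponding point $\hat{\theta}_k$.
\end{alg}

Step 1 is implemented in Section~\ref{evaluator}, and Step 3 in Section~\ref{estimations}.

\section{An Evaluator of $I(X;Y)$} \label{evaluator}

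In this section, $V$ is a Markov chain with at most $d$ states that emits symbols from a finite alphabet $\mathcal{Z}$ according to the matrices
$$
M_z(u,v)=P(Z_n=z, V_n=v|V_{n-1}=u), \qquad z \in \mathcal{Z}.
$$
We assume that
\begin{enumerate}[label=(\thesection.\alph*)]
\item the stochastic matrix $\sum_z M_z$ is irreducible and $V$ is stationary;
\item every positive entry of every $M_z$ is at least $\delta$.
\end{enumerate}
For $\theta \in \Theta_{F,\eps}$ and $V$ restricted to a closed class, each of $X$, $Y$ and $(X,Y)$ is such a process $Z$, with $\delta=\eps\omega$.

For a word $w=z_1 \cdots z_m$, write $M_w=M_{z_1} \cdots M_{z_m}$. For a set $A$ of states, let
$$
A \cdot w=\{v: M_w(u,v)>0 \mbox{ for some } u \in A\}.
$$
The all-one column vector is denoted by $\one$. The following lemma takes the place of a positivity assumption. The word it provides plays the role of a minimal transition block in~\cite{aq13, ahj15}.

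\begin{lem} \label{word}
There is a word $w$, with $1 \leq |w| \leq \ell$ and $M_w \neq 0$, that has the following property. For every state $v$ and every word $z$, possibly empty, all the nonempty sets of the form $\{u\} \cdot w$ with $u \in \{v\} \cdot z$ are equal.
\end{lem}

\begin{proof}
Let $\mathcal{R}(w)$ be the family of all sets $A \cdot w$. Among the nonempty words with $M_w \neq 0$, consider those that minimize $|\mathcal{R}(w)|$, and let $w$ be a shortest one. The family $\mathcal{R}(w)$ depends only on the zero pattern of $M_w$. If the matrices of two nonempty prefixes of $w$ had the same zero pattern, we could shorten $w$. So $|w| \leq 2^{d^2}=\ell$.

Let $y$ be a word with $M_{wyw} \neq 0$. The map $E \mapsto E \cdot yw$ sends $\mathcal{R}(w)$ onto $\mathcal{R}(wyw)$, which is contained in $\mathcal{R}(w)$. By minimality, it is a permutation of $\mathcal{R}(w)$. It preserves inclusion, and so does its inverse, which is one of its powers. It therefore permutes the minimal nonempty members of $\mathcal{R}(w)$.

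Now let $v$ and $z$ be given. We may assume that $\{v\} \cdot zw \neq \emptyset$. Take a minimal nonempty $E \in \mathcal{R}(w)$. By irreducibility there is a word $y'$ with $v \in E \cdot y'$; put $y=y'z$. Then $E \cdot yw \supseteq \{v\} \cdot zw \neq \emptyset$. Hence $M_{wyw} \neq 0$, and $E \cdot yw$ is a minimal nonempty member of $\mathcal{R}(w)$. For $u \in \{v\} \cdot z$, the set $\{u\} \cdot w$ belongs to $\mathcal{R}(w)$ and is contained in $E \cdot yw$, so it is either empty or equal to $E \cdot yw$.
\end{proof}

The first theorem of this section shows that Birch's lower bound converges exponentially, at a rate depending only on $d$ and $\delta$.

\begin{thm} \label{birch}
Under Conditions (\thesection.a) and (\thesection.b), for every $n \geq 1$,
$$
0 \leq H(Z)-h_n(Z) \leq (1-\delta^{d+2\ell})^{\lfloor n/(d+\ell) \rfloor} \log d.
$$
\end{thm}

\begin{proof}
Let $N \geq n$ and $j=N-n$. By stationarity and the Markov property, $h_n(Z)=H(Z_{N+1}|Z_1^N,V_0,V_j)$. Since $Z_{N+1}$ depends on the past only through $V_N$,
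\begin{equation} \label{difference}
0 \leq h_N(Z)-h_n(Z)=I(V_j;Z_{N+1}|Z_1^N,V_0) \leq I(V_j;V_N|Z_1^N,V_0).
\end{equation}
Thus $h_N(Z)$ is nondecreasing. Its Ces\`aro means $H(Z_1^N|V_0)/N$ tend to $H(Z)$, so $h_N(Z) \to H(Z)$. It remains to bound the last term of (\ref{difference}) uniformly in $N$.

Condition on an event $\{V_0=v, Z_1^N=z_1^N\}$ of positive probability. Under the conditional law, $V_0, \ldots, V_N$ is an inhomogeneous Markov chain; write $I^*$ for mutual information under this law. Let $w$ be as in Lemma~\ref{word}, and suppose that $z_{t+1}^{t+|w|}=w$ for some $t \geq j$. Any possible value $u$ of $V_t$ lies in $\{v\} \cdot z_1^t$ and has $\{u\} \cdot w \neq \emptyset$. So $\{u\} \cdot w$ is the same set $E$ for all such $u$. Let $\beta=M_{z_{t+|w|+1}} \cdots M_{z_N} \one$. For $u' \in E$ we have $\delta^{\ell} \leq M_w(u,u') \leq 1$, so the conditional probability of $V_{t+|w|}=u'$ given $V_t=u$ is
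$$
\frac{M_w(u,u') \beta(u')}{\sum_{u'' \in E} M_w(u,u'') \beta(u'')} \geq \delta^{\ell} \frac{\beta(u')}{\sum_{u'' \in E} \beta(u'')}.
$$
This kernel is therefore a mixture that gives weight $\delta^{\ell}$ to a kernel not depending on $u$. By the convexity of mutual information in the kernel and the data processing inequality,
$$
I^*(V_j;V_{t+|w|}) \leq (1-\delta^{\ell}) I^*(V_j;V_t).
$$

Fix $\lfloor n/(d+\ell) \rfloor$ disjoint windows of length $d+\ell$ among the times $j+1, \ldots, N$, and let $G$ be the number of windows in which $Z$ contains an occurrence of $w$. Apply the last inequality once in each such window, and data processing elsewhere. This gives $I^*(V_j;V_N) \leq (1-\delta^{\ell})^G \log d$, and hence
$$
I(V_j;V_N|Z_1^N,V_0) \leq \mathbb{E}[(1-\delta^{\ell})^G] \log d.
$$
From any state, a state that can emit $w$ is reachable in fewer than $d$ steps. So under the original law, given all that precedes a window, the window contains $w$ with probability at least $\delta^{d+\ell}$. Conditioning on the windows one at a time, we obtain
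$$
\mathbb{E}[(1-\delta^{\ell})^G] \leq (1-\delta^{d+2\ell})^{\lfloor n/(d+\ell) \rfloor},
$$
which completes the proof.
\end{proof}

The second theorem evaluates a block entropy without listing the exponentially many words. Its running time does not involve $1/\delta$.

\begin{thm} \label{block-entropy}
Suppose that the matrices $M_z$ have rational entries of bit length at most $b'$. For any state $v$ and any positive integers $m, k$, the entropy $H(Z_1^m|V_0=v)$ can be computed within $2^{-k}$ in time polynomial in $m$, $k$ and $b'$.
\end{thm}

\begin{proof}
Let $\eta(t)=-t \log t$ and $q=k+1+\lceil \log_2 m \rceil$. A {\em list} $\mathcal{L}$ is a finite family of pairs $(a_i,u_i)$, where $a_i>0$ is a weight and $u_i$ is a nonzero nonnegative row vector. Its {\em mass} is $\sum_i a_i u_i \one$. Define
$$
\Phi_j(\mathcal{L})=\sum_i a_i \sum_{z \in \mathcal{Z}^j} \eta(u_i M_z \one).
$$
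If $e_v$ is the unit vector at $v$, the list $\mathcal{L}_0=\{(1,e_v)\}$ has mass $1$, and $\Phi_m(\mathcal{L}_0)$ is the desired entropy. We obtain $\mathcal{L}_{t+1}$ from $\mathcal{L}_t$ by two operations.

{\em Expansion.} Replace each $(a,u)$ by the pairs $(a,uM_z)$, $z \in \mathcal{Z}$, discarding zero vectors. The mass is unchanged, and $\Phi_{j-1}$ of the new list equals $\Phi_j$ of the old one.

{\em Compression.} Group the vectors into boxes, where a box is a product of sets of the form $\{0\}$ or $(2^{-e-1},2^{-e}]$, $e=0,1,\ldots$. In each box, replace the weights by nonnegative weights that give the same value to $\sum_i a_i p(u_i)$ for every monomial $p$ of degree at most $q$, and that form a basic solution of this linear system. At most $\binom{q+d}{d}$ of the new weights are nonzero, and the other pairs are discarded. The mass is unchanged since $q \geq 1$.

We first bound the error of a compression. Let $c$ be the center of a box. Every $u$ in the box satisfies $|u-c| \leq c/3$ and $c \leq 3u/2$ coordinatewise. Let $\beta$ be a nonnegative column vector. If $c\beta=0$, then $\eta(u\beta)=0$ on the box. Otherwise $u\beta=c\beta(1+\xi)$, where $\xi$ is an affine function of $u$ with $|\xi| \leq 1/3$, and
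$$
\eta(u\beta)=-u\beta \log (c\beta)-c\beta \left(\xi+\sum_{i \geq 2} \frac{(-\xi)^i}{i(i-1)}\right).
$$
So on the box, $\eta(u\beta)$ differs from a polynomial in $u$ of degree at most $q$ by at most $3^{-q} c\beta/4 \leq 3^{-q} u\beta/2$. Compression preserves the weighted sum of this polynomial. Take $\beta=M_z \one$ and sum over $z \in \mathcal{Z}^j$ and over the boxes. Since $\sum_z M_z \one=\one$ and both lists have mass $1$, a compression changes each $\Phi_j$ by at most $3^{-q}$. Consequently,
$$
|\Phi_0(\mathcal{L}_m)-\Phi_m(\mathcal{L}_0)| \leq m 3^{-q} \leq 2^{-k-1}.
$$
As $\Phi_0(\mathcal{L}_m)$ is a convex combination of the numbers $-\log (u_i \one)$, it suffices to compute these logarithms within $2^{-k-1}$.

We next bound the running time. Every vector that occurs is $e_v M_z$ for a word $z$ of length at most $m$. Its entries have $O(mb')$ bits, and the positive ones are at least $2^{-mb'}$. So at most $(mb'+2)^d$ boxes are used, and all lists have polynomial length. A nonnegative basic solution can be found by linear programming in time polynomial in the size of the system, so it remains to bound the bit length of the weights. By Cramer's rule, the new weights in a box are linear combinations of the old ones whose coefficients are ratios of minors of the matrix $(p(u_i))_{p,i}$. These coefficients have polynomial bit length, whatever the old weights are. A common denominator of all the weights thus gains only polynomially many bits in each of the $m$ rounds. Finally, compression preserves the sum of the weights, which is therefore at most $|\mathcal{Z}|^m$.
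\end{proof}

\begin{cor} \label{evaluation}
With the parameters in (\ref{parameters-1}), $|f_K(\theta)-f_{K,n}(\theta)| \leq \gamma$ for all $\theta \in \Theta_{F,\eps}$. Moreover, at any rational $\theta \in \Theta_F$ whose allowed entries are positive, $f_{K,n}(\theta)$ can be computed within $2^{-k'}$ in time polynomial in $n$, $k'$, $b$ and the bit length of $\theta$.
\end{cor}

\begin{proof}
We have $h_n(X)=H(X)$. By Theorem~\ref{birch}, both $H(Y)-h_n(Y)$ and $H(X,Y)-h_n(X,Y)$ lie between $0$ and $e^{-k-d-3} \log d \leq \gamma$, which proves the first claim. For the second, compute $\pi_K$ exactly by linear algebra and apply Theorem~\ref{block-entropy} to
\begin{equation} \label{h-n}
h_n(Z)=\sum_{v \in K} \pi_K(v) \left(H(Z_1^{n+1}|V_0=v)-H(Z_1^n|V_0=v)\right)
\end{equation}
for $Z=X$, $Y$ and $(X,Y)$.
\end{proof}

\section{Some Estimations} \label{estimations}

This section justifies Steps 2 and 3. The parameters are those of (\ref{parameters-1}) and (\ref{parameters-2}), and $\|\cdot\|$ is the maximum norm on $\mathbb{C}^D$.

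\begin{lem} \label{complex}
For every $\theta^0 \in \Theta_{F,\eps}$, the function $f_{K,n}$ extends holomorphically to the polydisc $\|\theta-\theta^0\| \leq R$, where it satisfies $|f_{K,n}| \leq B$.
\end{lem}

\begin{proof}
On the polydisc, each allowed entry of the matrix changes by at most $dR$, and so by a fraction at most $1/(4(n+1))$ of its value at $\theta^0$. A monomial of degree at most $n+1$ in these entries then changes by a fraction at most $e^{1/4}-1<1/3$. By taking convex combinations, we see that
\begin{equation} \label{ratio}
|p(\theta)/p(\theta^0)-1|<1/3
\end{equation}
for every nonzero polynomial $p$ in the allowed entries with nonnegative coefficients and degree at most $n+1$.

Let $Z$ be $X$, $Y$ or $(X,Y)$, and let $m \leq n+1$. Each probability $P(Z_1^m=z|V_0=v)$ is identically zero or is such a polynomial $p$. By (\ref{ratio}), $\log p$ extends holomorphically and
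$$
|p(\theta) \log p(\theta)| \leq \tfrac{4}{3} p(\theta^0) \left(-\log p(\theta^0)+\tfrac{1}{2}\right).
$$
Summing over $z$, we find that the extension of $H(Z_1^m|V_0=v)$ has modulus at most
$$
\tfrac{4}{3} \left(m \log (|\mathcal{X}||\mathcal{Y}|)+\tfrac{1}{2}\right) \leq \tfrac{4}{3} (n+1)|\mathcal{X}||\mathcal{Y}|.
$$
By the Markov chain tree theorem~\cite{at89}, $\pi_K(v)=\tau_v/\sum_{u \in K} \tau_u$, where $\tau_v$ is the sum, over the spanning trees of $K$ directed towards $v$, of the products of the transition probabilities along their edges. Since $d \leq n$, (\ref{ratio}) applies to the numerator and the denominator. So $\pi_K$ extends holomorphically, with $\sum_v |\pi_K(v)| \leq 2$. By (\ref{h-n}), $f_{K,n}$ is a signed sum of six $\pi_K$-averages of block entropies, and its modulus is at most $6 \cdot 2 \cdot \frac{4}{3}(n+1)|\mathcal{X}||\mathcal{Y}|=B$.
\end{proof}

The first sentence of the proof also shows that every point of a cube $Q$ meeting $\Theta_{F,\eps}$ is a stochastic matrix whose allowed entries are positive. So Corollary~\ref{evaluation} applies at all the grid points of Step 1.

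\begin{lem} \label{interpolation}
For every $K$ and $Q$ in Algorithm~\ref{algo}, $|P_{K,Q}-f_K| \leq 3\gamma$ on $Q \cap \Theta_{F,\eps}$.
\end{lem}

\begin{proof}
By Corollary~\ref{evaluation}, it suffices to show that $|P_{K,Q}-f_{K,n}| \leq 2\gamma$ on $Q$. This is clear if $D=0$, so let $D \geq 1$.

Consider first interpolation at the nodes $0,1,\ldots,r$. For $t \in [i,i+1]$ with $0 \leq i<r$, the distances from $t$ to the nodes are at most $1,\ldots,i+1$ on the left and $1,\ldots,r-i$ on the right. The product of any $r$ of them is at most $(i+1)!(r-i)! \leq r!$. So the $j$-th Lagrange polynomial is bounded by $\binom{r}{j}$ on $[0,r]$, and these bounds add up to $2^r$. It follows that interpolation on the grid in $Q$ has norm at most $2^{rD}$ with respect to the supremum norm. The errors made in Step 1 therefore contribute at most $\gamma$.

Choose $\theta^0 \in Q \cap \Theta_{F,\eps}$, and let $T$ be the Taylor polynomial of $f_{K,n}$ at $\theta^0$ of total degree $r$. For $\theta \in Q$, Lemma~\ref{complex} shows that $t \mapsto f_{K,n}(\theta^0+t(\theta-\theta^0))$ is holomorphic and bounded by $B$ for $|t| \leq 2^{D+1}$. Cauchy's estimates give
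$$
|f_{K,n}(\theta)-T(\theta)| \leq 2B \cdot 2^{-(D+1)(r+1)}.
$$
Interpolation reproduces $T$. Hence the interpolant of the exact values differs from $f_{K,n}$ on $Q$ by at most
$$
(1+2^{rD}) \cdot 2B \cdot 2^{-(D+1)(r+1)} \leq B2^{-r} \leq \gamma,
$$
and the lemma follows.
\end{proof}

For Step 3 we use a theorem of Renegar~\cite[Theorem 1.1]{re92}: whether a system of $m$ polynomial inequalities in $D$ real variables has a solution can be decided in $L^{O(1)} (mq)^{O(D)}$ bit operations, if the degrees are at most $q \geq 2$ and the coefficients are integers of bit length at most $L$.

\begin{lem} \label{maximization}
Fix $D$. Given a rational polynomial $P$ and a nonempty rational polytope $\Omega \subset [0,1]^D$, one can find a rational $\theta \in \Omega$ with $P(\theta) \geq \max_{\Omega} P-2\gamma$, in time polynomial in $\log(1/\gamma)$, the degree of $P$ and the bit lengths of $P$ and $\Omega$.
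\end{lem}

\begin{proof}
Let $\Lambda=(1+\deg P)(1+\sigma)$, where $\sigma$ is the sum of the absolute values of the coefficients of $P$. On $[0,1]^D$, the polynomial $P$ is bounded by $\Lambda$ and is $\Lambda$-Lipschitz. Using Renegar's procedure and bisection on $[-\Lambda,\Lambda]$, find a rational $t \geq \max_{\Omega} P-\gamma$ for which $\Omega_t=\{\theta \in \Omega: P(\theta) \geq t\}$ is nonempty. Starting from $[0,1]^D$, repeatedly split the current cube into $2^D$ equal cubes and keep one that meets $\Omega_t$, until its side is at most $\gamma/\Lambda$. Both searches take $O(\log(\Lambda/\gamma))$ rounds. Linear programming gives a rational point of $\Omega$ in the last cube, and $P \geq t-\gamma$ at this point.
\end{proof}

\section{Rate of Convergence with a Margin} \label{with-margin}

We can now prove the main theorem.

\begin{thm} \label{main}
For every finite-state channel as in Section~\ref{channel-model}, every constraint $F$, every margin $\eps$ and every $k \geq 1$, Algorithm~\ref{algo} returns a rational number $\hat{C}_k$ and a rational matrix $\hat{\theta}_k \in \Theta_{F,\eps}$ with
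$$
|\hat{C}_k-C_{F,\eps}| \leq 2^{-k}, \qquad f(\hat{\theta}_k) \geq C_{F,\eps}-2^{-k}.
$$
Its running time is bounded by a polynomial in $k$, $b$, $1/\eps$ and $1/\omega$ that depends only on the alphabet sizes.
\end{thm}

\begin{proof}
Let $\theta \in \Theta_{F,\eps}$, and choose $K$ and $Q$ with $f(\theta)=f_K(\theta)$ and $\theta \in Q$. By Step 3 and Lemma~\ref{interpolation},
$$
\hat{C}_k \geq P_{K,Q}(\theta_{K,Q}) \geq P_{K,Q}(\theta)-2\gamma \geq f(\theta)-5\gamma.
$$
So $\hat{C}_k \geq C_{F,\eps}-5\gamma$. Applying Lemma~\ref{interpolation} to the class and the cube that produce the output, we obtain
$$
C_{F,\eps} \geq f(\hat{\theta}_k) \geq \hat{C}_k-3\gamma \geq C_{F,\eps}-8\gamma.
$$
Since $8\gamma=2^{-k}$, both error bounds follow.

By (\ref{parameters-1}) and (\ref{parameters-2}), $n$ and $1/\rho$ are polynomial in $k$ and $1/\delta$, and $r=O(k+\log n)$. There are at most $d\rho^{-D}$ pairs $(K,Q)$, each with $(r+1)^D$ grid points of polynomial bit length. Whether $Q$ meets $\Theta_{F,\eps}$ is a linear feasibility problem. Step 1 takes polynomial time by Corollary~\ref{evaluation}, Step 2 by Lagrange's formula, and Step 3 by Lemma~\ref{maximization}.
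\end{proof}

\begin{rem}
For a fixed channel and margin, the error after $T$ operations is $O(2^{-T^c})$ for some $c>0$. The rates in Sections 7 and 8 of~\cite{han15}, and the rate for general channels in~\cite{wu22}, are negative powers of $T$, and they refer to the global maximum only under concavity. If $f$ happens to be strongly concave, Theorem~\ref{main} also places $\hat{\theta}_k$ within $O(2^{-k/2})$ of the maximizer.
\end{rem}

\begin{rem} \label{irrational}
A channel with irrational entries can be rounded, keeping its zero pattern. Indeed, the proof of Lemma~\ref{complex} applies unchanged with the positive entries of $W$ as the variables. By Cauchy's estimates, changing them by a fraction at most $\lambda \leq 1/(8(n+1))$ changes $f_{K,n}$ by $O(Bn\lambda)$. If $n$ is defined with $\delta/2$ in place of $\delta$, then Theorem~\ref{birch} gives $|f_K-f_{K,n}| \leq \gamma$ for both channels. So $O(k+\log(1/\delta))$ digits of $W$ determine $f$ within $O(2^{-k})$ on $\Theta_{F,\eps}$.
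\end{rem}

\section{Rate of Convergence without a Margin} \label{without-margin}

We now maximize over all of $\Theta_F$. The optimal input may leave some allowed transitions unused, and it may be periodic or reducible. Theorem~\ref{main} permits all of this, so it can be applied on each face of $\Theta_F$.

\begin{lem} \label{attained}
The rate $I(\theta,\pi)$ is continuous on the compact set of pairs $(\theta,\pi)$ in which $\theta \in \Theta_F$ and $\pi$ is stationary for $V$. In particular, $C_F=f(\theta^*)$ for some $\theta^* \in \Theta_F$.
\end{lem}

\begin{proof}
The first paragraph of the proof of Theorem~\ref{birch} does not use irreducibility. For $Z=X$, $Y$ or $(X,Y)$, it gives the left inequality in
$$
H(Z_1^m|V_0)/m \leq H(Z) \leq H(Z_1^m)/m,
$$
and the right one holds for every stationary process. The two bounds are continuous in $(\theta,\pi)$ and differ by at most $(\log d)/m$. So $H(Z)$ is a uniform limit of continuous functions.
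\end{proof}

\begin{thm} \label{no-margin}
For $k \geq |\mathcal{X}|$, run Algorithm~\ref{algo} with $\eps=1/k$ for every constraint $F' \supseteq F$, and let $(\hat{C}_k,\hat{\theta}_k)$ be the output with the largest value. This takes time polynomial in $k$, $1/\omega$ and the bit length of $W$. There is a $k_0$, depending on the channel and on $F$, such that for all $k \geq k_0$,
$$
|\hat{C}_k-C_F| \leq 2^{-k}, \qquad f(\hat{\theta}_k) \geq C_F-2^{-k}.
$$
In particular, for each channel and each $F$, there is an algorithm that computes $C_F$ within $2^{-k}$, for every $k$, in time polynomial in $k$.
\end{thm}

\begin{proof}
There are at most $2^{|\mathcal{X}|^2}$ constraints $F'$, so the running time follows from Theorem~\ref{main}. Let $\theta^*$ be as in Lemma~\ref{attained}, with zero set $F^* \supseteq F$. Choose $k_0 \geq |\mathcal{X}|$ so that every positive entry of $\theta^*$ is at least $1/k_0$. For $k \geq k_0$ we have $\theta^* \in \Theta_{F^*,1/k}$, so $C_{F^*,1/k}=C_F$. The proof of Theorem~\ref{main} now gives $\hat{C}_k \geq C_F-5\gamma$ and $C_F \geq f(\hat{\theta}_k) \geq \hat{C}_k-3\gamma$, which imply both bounds. For the last statement, run the procedure with $\max(k,k_0)$ in place of $k$.
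\end{proof}

\begin{rem}
We do not obtain an effective bound on $k_0$. In this respect Theorem~\ref{no-margin} is weaker than Theorem~\ref{main}, whose error bound is certified for every $k$.
\end{rem}

\section{Shannon Capacity of a Special Channel} \label{special}

In this section the channel is memoryless, that is, it has one state, and $F$ is mixing. Its Shannon capacity is
$$
\CS=\lim_{m \to \infty} \frac{1}{m} \max I(X_1^m;Y_1^m),
$$
where the maximum is over all laws on the words of length $m$ that avoid $F$. The limit exists by subadditivity. By Remark~\ref{reblocking} and Theorem~\ref{no-margin}, the Markov capacity of each order is computable in polynomial time. The next theorem shows that $\CS$ need not be.

\begin{thm} \label{hard}
There exist a memoryless channel with transition probabilities in $\{0,1/3,1\}$, a mixing constraint $F$ and a constant $c>0$ with the following property. No deterministic Turing machine, given $k$, prints a binary fraction within $2^{-k}$ of $\CS$ in $O(2^{ck})$ steps.
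\end{thm}

\begin{proof}
See Appendix~\ref{proof-of-hard}.
\end{proof}

\begin{cor}
For the channel of Theorem~\ref{hard}, every input $X$ that avoids $F$ and is a function of a stationary finite-state Markov chain satisfies $I(X;Y)<\CS$.
\end{cor}

\begin{proof}
Write $X_n=\phi(U_n)$, where every state of the chain $U$ has positive probability, and let $F'$ be the zero set of its transition matrix. Regard $U$ as the channel input, as in Remark~\ref{reblocking}. The map $\phi$ takes every chain in $\Theta_{F'}$ to a process avoiding $F$, so $I(X;Y) \leq C_{F'} \leq \CS$. By Theorem~\ref{no-margin}, $C_{F'}$ is computable in polynomial time, and by Theorem~\ref{hard}, $\CS$ is not. Hence $C_{F'}<\CS$.
\end{proof}

\section*{Appendices}\appendix

\section{Proof of Theorem~\ref{hard}} \label{proof-of-hard}

We encode a hard set of integers first in a game against a fair coin, and then in the capacity of a channel. Embedding a probabilistic machine in a channel follows the spirit of~\cite{ep18}, although the construction is different. Storing the answers at widely separated scales of one real number is an idea used for ground state energies in~\cite{ai22, wc22}.

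\textbf{The hard set.} Let $n_1=1$ and $n_{j+1}=2^{n_j}$. Let $T_1, T_2, \ldots$ be a standard enumeration of the deterministic multitape Turing machines in which each machine occurs infinitely often. Define a set $L$ of positive integers by
\begin{equation} \label{diagonal}
n \notin L \iff n=n_j \mbox{ for some $j$, and $T_j$ accepts $1^n$ within $2^n$ steps}.
\end{equation}
By universal simulation, membership of $n$ in $L$ is decidable in time $2^{O(n)}$.

\textbf{The game.} A {\em rule} over a finite alphabet $\Gamma$ specifies a letter, its left and right neighbors (either of which may be the end of the word), and two replacement letters, possibly equal. Applying a rule at a matching position of $v \in \Gamma^n$ produces two words $v'$ and $v''$. We call both $(v,v',v'')$ and $(v,v'',v')$ {\em moves}. In the game defined by a set of rules, a player chooses a move from the current word $v$, and a fair coin decides whether $v'$ or $v''$ comes next. The game stops at a word from which there is no move.

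We use the following theorem of Goldwasser, Kalai and Rothblum~\cite{gkr15}: every language decidable in polynomial time has a public-coin interactive proof, with perfect completeness and soundness error $1/2$, whose verifier runs in polynomial time and logarithmic space.

\begin{lem} \label{game}
There exist an alphabet $\Gamma$, containing distinct letters $\sigma, \tau, \square$, and a set of rules such that, with $s_n=\sigma \square^{n-1}$ and $t_n=\tau \square^{n-1}$, the following hold for all $n \geq 1$:
\begin{enumerate}[label=(\arabic*)]
\item every play from $s_n$ is finite, and there is no move from $t_n$;
\item if $n \in L$, some strategy reaches $t_n$ from $s_n$ with probability $1$;
\item if $n \notin L$, every strategy reaches $t_n$ from $s_n$ with probability at most $1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
The language $\{1^{2^n}: n \in L\}$ is decidable in polynomial time, so it has a verifier as above. On input $1^{2^n}$, the verifier's work tape and the position of its input head take $O(n)$ bits. With a large enough tape alphabet, the verifier can thus be simulated by a one-tape machine that is confined to $n$ initially blank cells and senses the ends of its tape. The bits sent by the prover become choices of the player, and the random bits become coin tosses. Since the coins are public, strategies of the player correspond to provers. The machine halts on every branch. We may assume that, before accepting, it erases its tape and returns to the first cell.

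Represent a configuration by a word of length $n$, with the machine's state recorded in the scanned cell. The initial and the accepting configurations then have the forms $s_n$ and $t_n$. A step that does not move the head is one application of a rule. A head motion is carried out by four rules, each with two equal replacement letters: mark the old cell as leaving in a given direction; mark its neighbor as arriving, copying the state; unmark the old cell; and turn the arriving cell into the scanned cell. By inspecting neighbors, each of the last three rules is enabled exactly when its predecessor has just been applied.
\end{proof}

\textbf{An entropy maximization.} Let $g=|\Gamma| \geq 3$. Let $\mathcal{T}_n$ consist of the triples $(v,v,v)$ with $v \in \Gamma^n \setminus \{s_n,t_n\}$, and of the moves $(v,v',v'')$ on words of length $n$ with $v', v'' \neq s_n$. Define
$$
\kappa_n=\max \frac{H(U_0)+H(U_1)+H(U_2)}{3}, \qquad \Delta_n=g^n-1-e^{\kappa_n},
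$$
where the maximum is over all laws of a random triple $(U_0,U_1,U_2) \in \mathcal{T}_n$.

\begin{lem} \label{gap}
We have $0 \leq \Delta_n \leq 1$. If $n \in L$ then $\Delta_n=0$, and if $n \notin L$ then $\Delta_n \geq 1/(48g^n)$.
\end{lem}

\begin{proof}
Put $N=g^n-1$. The word $U_0$ lies in $\Gamma^n \setminus \{t_n\}$, and $U_1, U_2$ lie in $\Gamma^n \setminus \{s_n\}$. Let $\mu_0$ and $\mu_1=\mu_2$ be the uniform laws on these two sets of size $N$. Then $\kappa_n \leq \log N$, and the triples $(v,v,v)$ alone give $\kappa_n \geq \log (N-1)$. So $0 \leq \Delta_n \leq 1$.

For a word $v$ reachable from $s_n$, let $\lambda(v)$ be the least probability, over all strategies, that the game started at $v$ stops elsewhere than at $t_n$. For other words, let $\lambda(v)=0$. By Lemma~\ref{game} (1), the moves between reachable words form no cycle. So at a reachable word that has a move, $\lambda(v)$ is the minimum of $(\lambda(v')+\lambda(v''))/2$ over the moves from $v$. We have $\lambda(t_n)=0$, and
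\begin{equation} \label{subharmonic}
2\lambda(v_0) \leq \lambda(v_1)+\lambda(v_2) \quad \mbox{for all } (v_0,v_1,v_2) \in \mathcal{T}_n.
\end{equation}

{\bf Case $n \in L$:} Fix a minimizing move at each reachable word that has a move, and let $p_v$ be the probability that the resulting play from $s_n$ visits $v$. Then $p_{s_n}=p_{t_n}=1$. No play visits a word twice. So the fixed moves belong to $\mathcal{T}_n$, and for $v \neq s_n$, $p_v$ is the sum of the probabilities of entering $v$ from the various words. Give weight $1-p_v$ to $(v,v,v)$ for each $v \notin \{s_n,t_n\}$. For each fixed move $(v,v',v'')$, give weight $p_v/2$ to it and a further weight $p_v/2$ to $(v,v'',v')$. In the first coordinate, each $v \neq t_n$ receives total weight $(1-p_v)+p_v=1$. In each of the other two coordinates, so does each $v \neq s_n$. After division by $N$, the marginals are $\mu_0, \mu_1, \mu_2$, and hence $\Delta_n=0$.

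{\bf Case $n \notin L$:} Here $\lambda(s_n) \geq 1/2$, so the mean of $\lambda$ under $\mu_0$ exceeds its mean under $\mu_1=\mu_2$ by at least $1/(2N)$. Take any law on $\mathcal{T}_n$, and let $e_i$ be the total variation distance between the law of $U_i$ and $\mu_i$. Since $0 \leq \lambda \leq 1$, averaging (\ref{subharmonic}) gives $e_0+(e_1+e_2)/2 \geq 1/(2N)$. So $e_i \geq 1/(4N)$ for some $i$, and Pinsker's inequality gives $\log N-H(U_i) \geq 1/(8N^2)$. Therefore $\kappa_n \leq \log N-1/(24N^2)$, and
$$
\Delta_n \geq N\left(1-e^{-1/(24N^2)}\right) \geq \frac{1}{48N},
$$
as required.
\end{proof}

\textbf{The channel.} There are three kinds of symbols: a separator $\#$, {\em passive} symbols $(a,i) \in \Gamma \times \mathbb{Z}_3$, and {\em active} symbols $(a_0,a_1,a_2,i) \in \Gamma^3 \times \mathbb{Z}_3$. The first two kinds are received unchanged. An active symbol is received as $(a_J,i+J)$, where $J$ is uniform on $\mathbb{Z}_3$.

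Consider a word of $n$ symbols with no separator and exactly one active symbol. Reading $a_0$, $a_1$ or $a_2$ at the active position gives three words $v_0, v_1, v_2 \in \Gamma^n$. Call the word a {\em block} if $(v_0,v_1,v_2) \in \mathcal{T}_n$ and its $\mathbb{Z}_3$-components add up to $0$. Each triple in $\mathcal{T}_n$ arises from a block, with any zero-sum choice of these components. All the conditions can be checked by a finite automaton, so the blocks form a regular language.

Take a deterministic automaton for this language whose initial state has no incoming edge, and delete the states that lie on no accepting path. Add an edge labelled $\#$ from each accepting state to the initial state. Let $\mathcal{X}$ be the edge set of the resulting graph, let each edge be transmitted as its label, and let $F$ consist of the pairs of edges that are not consecutive. The graph is strongly connected and has closed paths of lengths $2$ and $3$, so $F$ is mixing.

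\begin{lem} \label{formula}
The number $\zeta=3e^{-\CS}$ satisfies $0<\zeta<1/g$ and
$$
\sum_{n \geq 1} \Delta_n \zeta^{n+1}=\Psi(\zeta) \triangleq \frac{g\zeta^2}{1-g\zeta}-\frac{\zeta^2}{1-\zeta}-9.
$$
\end{lem}

\begin{proof}
Send a random block of length $n$, with triple $(U_0,U_1,U_2)$. The output consists of the word $U_J$ and a vector in $\mathbb{Z}_3^n$ whose components add up to $J$. Given the input, its entropy is $\log 3$. Its unconditional entropy is at most
$$
H(J)+H(U_J|J)+(n-1)\log 3,
$$
with equality when the input's zero-sum vector is uniform and independent of the triple and of the active position. As $J$ is independent of the input, the channel restricted to blocks of length $n$ has capacity $\kappa_n+(n-1)\log 3$.

Let $A_m$ be the exponential of the capacity of the channel restricted to closed paths of length $m$ at the initial state, with $A_0=1$ and $A_1=0$. Such a path is a sequence of blocks, each followed by $\#$, and the receiver sees where the separators are. Capacities add for product channels, and their exponentials add for unions of channels with disjoint output sets~\cite{sh56}. Splitting off the first block, we obtain
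$$
A_m=\sum_{n=1}^{m-1} 3^{n-1} e^{\kappa_n} A_{m-n-1}, \qquad m \geq 1.
$$
Hence, for $z>0$,
$$
\sum_{m \geq 0} A_m z^m=\sum_{i \geq 0} G(z)^i, \qquad \mbox{where } G(z)=\frac{1}{9} \sum_{n \geq 1} (g^n-1-\Delta_n)(3z)^{n+1}.
$$
As $3z$ increases from $0$ to $1/g$, $G(z)$ increases continuously from $0$ to $\infty$. So the radius of convergence of $\sum_m A_m z^m$ is the root $z_0$ of $G(z_0)=1$, and $0<3z_0<1/g$.

There is an integer $p$ such that any two vertices of the graph are joined by a path of length exactly $p$. So each path of length $m$ extends to a closed path of length $m+2p$ at the initial state, and
$$
\log A_m \leq \max I(X_1^m;Y_1^m) \leq \log A_{m+2p}.
$$
It follows that $(\log A_m)/m \to \CS$, and so $z_0=e^{-\CS}$. Summing the geometric series in $G(z_0)=1$ proves the lemma.
\end{proof}

\textbf{Completion of the proof.} Fix a positive integer $a$ such that $\zeta^{n+1}/(48g^n) \geq 2^{-an}$ for all $n \geq 1$, and put $c=1/(2a)$. Suppose that $\CS$ can be computed within $2^{-k}$ in $O(2^{ck})$ steps.

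Let $n=n_j$. By (\ref{diagonal}) and Lemma~\ref{gap}, $\Delta_m=0$ unless $m$ is one of the $n_i$. So Lemma~\ref{formula} gives
$$
E_j \triangleq \Psi(\zeta)-\sum_{i<j} \Delta_{n_i} \zeta^{n_i+1}=\Delta_n \zeta^{n+1}+\sum_{i>j} \Delta_{n_i} \zeta^{n_i+1}.
$$
The last sum lies between $0$ and $3^{-2^n}$. Thus $E_j \geq 2^{-an}$ if $n \notin L$, whereas $E_j \leq 2^{-an}/4$ if $n \in L$ and $j$ is large. To tell these cases apart, it suffices to compute $E_j$ within $2^{-an}/4$. The expression defining $E_j$ is Lipschitz in a neighborhood of the fixed number $\zeta$, uniformly in $j$, and the coefficients of the $\Delta_{n_i}$ add up to less than $1$. So it suffices to know $\CS$ and the numbers $\Delta_{n_i}$, $i<j$, within $2^{-an-O(1)}$.

By hypothesis, $\CS$ can be computed to this accuracy in $O(2^{n/2})$ steps. For $i<j$ we have $n_i \leq \log_2 n$, so $|\mathcal{T}_{n_i}| \leq g^{3n_i}=n^{O(1)}$, and it suffices to compute $O(n)$ digits of $\kappa_{n_i}$. This number is the maximum of an explicit nonnegative concave function on a simplex of dimension $n^{O(1)}$. The region between the level $-1$ and the graph of this function is a convex body with explicit inner and outer balls, and weak membership in it is decidable in polynomial time. The ellipsoid method maximizes a linear function over such a body in time polynomial in the dimension and the number of digits~\cite[Section 4.3]{gls88}. So all the required $\Delta_{n_i}$ can be computed in $n^{O(1)}$ steps.

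We have obtained a machine $T$ that, for all large $j$, halts on $1^{n_j}$ within $2^{n_j}$ steps and accepts if and only if $n_j \in L$. Taking a large $j$ with $T_j=T$ contradicts (\ref{diagonal}). \qed

\end{document}
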